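\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes}_{#1}}
\newcommand*{\wh}{\widehat}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fsl}{\mathfrak{sl}}

\begin{document}
\title[Arens-Michael localizations and the Casimir element]
{Arens-Michael localizations of enveloping algebras
and the Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Pirkovskii's theorem that a
finite-dimensional complex Lie algebra $\fg$ is solvable whenever the
Arens-Michael envelope of $U(\fg)$ is stably flat over $U(\fg)$.
The proof uses no structure theory of the envelope, and it remains valid
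with any nonzero Arens-Michael algebra in place of the envelope.
For nonsolvable $\fg$, the obstruction is an explicit $3$-cycle whose
coefficient is an entire function of the Casimir element of an
$\fsl_2$-subalgebra.
\end{abstract}
\maketitle

Completing a complex algebra $A$ with respect to all of its
submultiplicative seminorms gives its Arens-Michael envelope $\wh A$.
This construction, due to Taylor \cite{T1}, turns polynomials into
entire functions. Taylor \cite{T2} also singled out a class of
homomorphisms $A\to B$, the \emph{localizations}, along which the
homological algebra of $B$-modules can be computed over $A$.
They are also known as homological epimorphisms, and $B$ is said to be
\emph{stably flat} over $A$.

Let $\fg$ be a finite-dimensional complex Lie algebra with universal
enveloping algebra $U(\fg)$. When is $\wh U(\fg)$ stably flat over
$U(\fg)$? By \cite{T2}, it is for abelian $\fg$, and it is not for
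semisimple $\fg\ne 0$. Pirkovskii \cite{P1} proved that solvability of
$\fg$ is necessary, and Aristov \cite{Ar} proved that it is sufficient.
The subject of this note is necessity. The argument of \cite{P1}
identifies $\wh U(\fg)$ with an analytic smash product attached to a
Levi decomposition. It then uses Taylor's description of the envelope
of the Levi factor as a product of matrix algebras to produce a
projective $\wh U(\fg)$-module whose higher homology over $U(\fg)$
does not vanish.

We replace these steps by one calculation with the relations of
$\fsl_2$. If $E,F,H$ satisfy these relations in an Arens-Michael
algebra and $\Omega$ is their Casimir element, then
\[
e=\prod_{k=1}^\infty\Bigl(1-\frac{\Omega}{k(k+2)}\Bigr)
\]
annihilates $E$, $F$ and $H$. Hence $e\otimes E\wedge F\wedge H$ is a
cycle in the complex that occurs in the definition of a localization,
and the Killing form shows that it is not a boundary. The universal
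property of $\wh U(\fg)$ plays no role here, so we obtain a little
more than \cite{P1}: if $\fg$ is not solvable, then no nonzero
Arens-Michael algebra is stably flat over $U(\fg)$.

Several of the ideas come from earlier work. The element $e$ is an
explicit counterpart of the invariant element that splits the counit in
\cite[Section~3]{P1}, and the final step, pairing a cycle with a map
that kills all boundaries, is modelled on the same section.
The cohomology of the corresponding Lie group was used as an obstruction
to stable flatness by Taylor \cite{T2} for algebras of distributions and
by Pirkovskii \cite{P2} for algebras of analytic functionals. A purely
algebraic relative of the theorem characterizes solvability by the
vanishing of $H^3$ with coefficients in the finite dual of $U(\fg)$;
see \cite[Theorem~3.6]{Fe}, and compare \cite{Ho}. The $3$-cocycle we
use is the classical Cartan cocycle \cite{ChE}, the commutator
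identities in Section~2 are the usual ones from the representation
theory of $\fsl_2$, and the norm estimate there is Wielandt's well-known
trick \cite{W}.

\section{Preliminaries}

Algebras are complex and unital, and homomorphisms preserve units.
An \emph{Arens-Michael algebra} is a complete Hausdorff locally convex
algebra whose topology is given by submultiplicative seminorms.
Throughout, $\fg$ is a finite-dimensional complex Lie algebra, and
$U=U(\fg)$ carries the finest locally convex topology. The Arens-Michael
algebra $\wh U(\fg)$ is nonzero, since the modulus of the counit is a
nonzero submultiplicative seminorm on $U$.

We use the homological language of \cite{He}, as in \cite{P1}.
The symbol $\Ptens$ stands for the completed projective tensor product.
A complex is \emph{admissible} if it has a continuous linear contracting
homotopy; in particular, such a complex is exact. Resolutions are
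required to be admissible. Free bimodules $U\Ptens V\Ptens U$ are
projective, and any two projective resolutions of a bimodule are
homotopy equivalent \cite[Chap.~III]{He}.

Let $B$ be an Arens-Michael algebra. A homomorphism
$\theta\colon U\to B$ is a \emph{localization} if multiplication gives
a topological isomorphism $B\ptens{U}B\cong B$ and, for some projective
bimodule resolution $P_\bullet\to U\to 0$, the complex
\begin{equation}
\label{loc}
B\ptens{U}P_\bullet\ptens{U}B\to B\ptens{U}B\to 0
\end{equation}
is admissible. We shall need only the exactness of \eqref{loc}.

For a right $\fg$-module $M$, the homology $H_\bullet(\fg,M)$ is that of
the complex $C_\bullet(\fg,M)=M\otimes\bigwedge^\bullet\fg$.
Its differential is given, for $\xi=x_1\wedge\dots\wedge x_p$, by
\begin{equation}
\label{d}
d(m\otimes\xi)=m\otimes\partial\xi+
\sum_{i}(-1)^{i-1}\,m x_i\otimes
x_1\wedge\dots\wedge\hat x_i\wedge\dots\wedge x_p,
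\end{equation}
where
\[
\partial\xi=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\wedge x_1\wedge\dots
\wedge\hat x_i\wedge\dots\wedge\hat x_j\wedge\dots\wedge x_p .
\]

Put $B^e=B\Ptens B^{\mathrm{op}}$. This is again an Arens-Michael
algebra, because the projective tensor product of two submultiplicative
seminorms is submultiplicative. A homomorphism $\theta\colon U\to B$
yields a Lie algebra homomorphism
\[
\delta\colon\fg\to B^e,\qquad
\delta(x)=\theta(x)\otimes 1-1\otimes\theta(x).
\]
Right multiplication by $\delta(x)$ makes $B^e$ a right $\fg$-module:
\begin{equation}
\label{action}
(a\otimes b)\,\delta(x)=a\theta(x)\otimes b-a\otimes\theta(x)b .
\end{equation}
The same formula with $\theta=\mathrm{id}$ defines a right action of
$\fg$ on $U\otimes U$. The following lemma is the standard way of
reading the definition in these terms.

\begin{lemma}
\label{lemma:vanish}
If $\theta\colon U\to B$ is a localization, then $H_p(\fg,B^e)=0$ for
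all $p>0$.
\end{lemma}
\begin{proof}
The complex $K_\bullet=C_\bullet(\fg,U\otimes U)$, augmented by the
product map $U\otimes U\to U$, is the Koszul resolution of $U$ by the
free bimodules $K_p\cong U\otimes\bigwedge^p\fg\otimes U$
\cite[Chap.~XIII, Theorems 5.1 and 7.1]{CE}. Since $U$ has at most
countable dimension, $K_p=U\Ptens\bigwedge^p\fg\Ptens U$ carries the
finest locally convex topology, so any linear contracting homotopy is
continuous. Thus $K_\bullet$ is a projective bimodule resolution of $U$
and is homotopy equivalent to $P_\bullet$. Consequently
$B\ptens{U}K_\bullet\ptens{U}B=C_\bullet(\fg,B^e)$ is homotopy
equivalent to $B\ptens{U}P_\bullet\ptens{U}B$, which is exact in
positive degrees by \eqref{loc}.
\end{proof}

By an \emph{$\fsl_2$-triple} in a Lie algebra or an associative algebra
we mean elements $E,F,H$, possibly zero, such that
\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H .
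\]
We take two textbook facts from Lie theory. First, a nonsolvable $\fg$
contains a nonzero $\fsl_2$-triple: it has a nonzero semisimple
subalgebra by Levi's theorem \cite[Chap.~III]{J}, and any root of that
subalgebra gives a triple \cite[8.3]{Hu}. Second, in a
finite-dimensional representation of $\fsl_2$ the eigenvalues of $H$
are integers \cite[7.2]{Hu}.

\section{$\fsl_2$-triples in Arens-Michael algebras}

\begin{lemma}
\label{lemma:e}
Let $E,F,H$ be an $\fsl_2$-triple in an Arens-Michael algebra $R$.
Then there exists $e\in R$ such that
\[
eE=eF=eH=0\qquad\text{and}\qquad 1-e\in\overline{RE+RH}.
\]
\end{lemma}
\begin{proof}
Let $S$ be the subalgebra generated by $E,F,H$. The Casimir element
$\Omega=H^2+2H+4FE$ is central in $S$. Set
\[
e_n=\prod_{k=1}^n\Bigl(1-\frac{\Omega}{k(k+2)}\Bigr).
\]
Since $\sum_k 1/(k(k+2))<\infty$, the sequence $(e_n)$ is Cauchy for
every submultiplicative seminorm on $R$. Let $e$ be its limit. We have
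$1-e_n\in R\Omega\subset RE+RH$, which gives the second assertion.

Denote by $J_k$ the two-sided ideal of $S$ generated by $E^k$.
The ideal $J_1$ contains $E$, $H=[E,F]$ and $F=\frac12[F,H]$.
From $[H,E^i]=2iE^i$ we get
\[
[E^{k+1},F]=\sum_{i=0}^k E^iHE^{k-i}=(k+1)(H-k)E^k,
\]
so $(H-k)E^k\in J_{k+1}$. Therefore
\[
\bigl(\Omega-k(k+2)\bigr)E^k=(H+k+2)(H-k)E^k+4FE^{k+1}\in J_{k+1}.
\]
As $\Omega$ is central in $S$, the $k$th factor of $e_n$ maps $J_k$ into
$J_{k+1}$. Hence $e_nJ_1\subset J_{n+1}$.

Now let $\|\cdot\|$ be a continuous submultiplicative seminorm on $R$.
Then
\[
2n\|E^n\|=\bigl\|[H,E^n]\bigr\|\le 2\|H\|\,\|E^n\|.
\]
So for $n>\|H\|$ the seminorm vanishes on $E^n$, and hence on $J_n$.
For $X\in J_1$ it follows that $\|e_nX\|=0$ for all large $n$, whence
$\|eX\|=0$. Since the seminorm was arbitrary, $eX=0$.
\end{proof}

\section{The main result}

We first record the classical fact that the Cartan cocycle detects
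$\fsl_2$-subalgebras.

\begin{lemma}
\label{lemma:omega}
Let $E,F,H$ be a nonzero $\fsl_2$-triple in $\fg$, and let
$\eta=E\wedge F\wedge H$. Then $\partial\eta=0$, and there is a linear
functional $\omega$ on $\bigwedge^3\fg$ such that
$\omega\circ\partial=0$ and $\omega(\eta)\ne0$.
\end{lemma}
\begin{proof}
We have $\partial\eta=-H\wedge H-2E\wedge F-2F\wedge E=0$.
The Killing form $\kappa(x,y)=\tr(\ad x\ad y)$ of $\fg$ is symmetric and
satisfies $\kappa([x,y],z)=\kappa(x,[y,z])$. Hence
$\omega(x\wedge y\wedge z)=\kappa([x,y],z)$ is well defined, and
\[
\omega\bigl(\partial(x\wedge y\wedge z\wedge t)\bigr)
=-2\kappa\bigl(x,\;[y,[z,t]]+[z,[t,y]]+[t,[y,z]]\bigr)=0
\]
by the Jacobi identity. Finally, $\omega(\eta)=\tr\bigl((\ad H)^2\bigr)$
is positive, because the eigenvalues of $\ad H$ are integers and one of
them is $2$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\fg$ be a finite-dimensional complex Lie algebra. Suppose that
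there is a localization $\theta\colon U(\fg)\to B$, where $B$ is a
nonzero Arens-Michael algebra. Then $\fg$ is solvable. In particular,
$\fg$ is solvable if $\wh U(\fg)$ is stably flat over $U(\fg)$.
\end{theorem}
\begin{proof}
Suppose that $\fg$ is not solvable. Choose a nonzero $\fsl_2$-triple
$E,F,H$ in $\fg$, and take $\eta$ and $\omega$ from
Lemma~\ref{lemma:omega}. Let $e\in B^e$ be given by Lemma~\ref{lemma:e}
for the triple $\delta(E),\delta(F),\delta(H)$. Since $e$ annihilates
this triple and $\partial\eta=0$, formula \eqref{d} shows that
$e\otimes\eta\in C_3(\fg,B^e)$ is a cycle.

Let $\mu\colon B^e\to B$ be the continuous linear map
$a\otimes b\mapsto ab$. By \eqref{action} and continuity,
$\mu(r\delta(x))=0$ for all $r\in B^e$ and $x\in\fg$. This has two
consequences. First, $\mu(1-e)=0$ by the second assertion of
Lemma~\ref{lemma:e}, so
\[
(\mu\otimes\omega)(e\otimes\eta)=\omega(\eta)\,1_B\ne0 .
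\]
Second, for $r\in B^e$ and $\xi\in\bigwedge^4\fg$, formula \eqref{d}
gives
\[
(\mu\otimes\omega)\bigl(d(r\otimes\xi)\bigr)
=\omega(\partial\xi)\,\mu(r)=0 .
\]
Thus $e\otimes\eta$ is not a boundary, and $H_3(\fg,B^e)\ne0$.
This contradicts Lemma~\ref{lemma:vanish}.
\end{proof}

\begin{remark}
The requirement that the topology of $B$ be given by submultiplicative
seminorms cannot be dropped. Indeed, Rashevskii's hyperenveloping
algebra is stably flat over $U(\fg)$ for every $\fg$ \cite{P2}.
\end{remark}

\end{document}
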